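\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}

\title{\bf Negative moments of growing order\\ for characteristic polynomials of random matrices:\\ \large Wigner ensembles and the range of validity of Fyodorov's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study negative moments of the regularized characteristic polynomial of an $N\times N$ random Hermitian matrix when their order $n$ grows with $N$. For the Gaussian Unitary Ensemble (GUE), and for a class of Wigner matrices, we find their bulk asymptotics up to a factor $1+o(1)$ for all $n=O(N^{1/3})$. It follows that Fyodorov's GUE formula holds uniformly in the order precisely as long as $n=o(N^{1/3})$, and we obtain the explicit crossover at that scale. For Wigner matrices the formula acquires a factor containing the fourth cumulant, and a non-zero fourth cumulant on the diagonal lowers the threshold to $N^{1/4}$ at all but two energies. The proof extends the Ingham--Siegel representation to non-Gaussian entries. It rests on the evaluation of an annealed spherical integral of growing rank at complex arguments.
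\end{abstract}

\section{Introduction}

Averages of the characteristic polynomial $Z(z)=\det(z-H)$ of an $N\times N$ random matrix serve as a model for mean values of the Riemann zeta function \cite{KS,BH}. Negative moments require a regularization. On the arithmetic side, Gonek \cite{Go} conjectured that the moment of order $-2n$ behaves as the power $-n^2$ of the distance to the critical line. Fyodorov \cite{F} found the matrix counterpart of this law for the GUE:
\begin{equation}\label{fyo}
\frac{\av{[Z(\mu_1)Z(\mu_2^*)]^{-n}}}{\av{Z(\mu_1)^{-n}}\av{Z(\mu_2^*)^{-n}}}
\sim\left[\frac{2\pi\rho(\mu)}{-i(\mu_1-\mu_2^*)}\right]^{n^2},
\qquad \rho(\mu)=\frac{\sqrt{4-\mu^2}}{2\pi}.
\end{equation}
Here $n$ is fixed, $N\to\infty$, and $\mu_1,\mu_2$ lie in the upper half-plane within $O(1/N)$ of a point $\mu\in(-2,2)$. He also expected the answer to be universal.

The subject has since developed in several directions. Strahov and Fyodorov \cite{SF} obtained the corresponding asymptotics for unitary invariant ensembles, with distinct spectral parameters allowed; see also \cite{BDS}. Other symmetry classes were treated in \cite{FK,FoK,BS}. Non-integer exponents are the subject of Fisher--Hartwig asymptotics, for which we refer to \cite{Kr,Ch,CMNN}. For Wigner matrices, G\"otze and K\"osters \cite{GK} and Shcherbina \cite{Sh} computed positive integer moments and found a factor depending on the fourth cumulant.

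In those asymptotic results the exponents stay fixed. Yet for Haar unitary matrices the Cauchy identity for Schur functions gives $\av{|\det(1-rU)|^{-2n}}=(1-r^2)^{-n^2}$ for every $n\le N$ and $0\le r<1$. It is therefore natural to ask how far in $n$ the Hermitian formula \eqref{fyo} extends, and how the answer depends on the matrix entries. We answer both questions for the following ensembles.

Let $\{e_\alpha\}$ be the orthonormal basis $E_{jj}$, $(E_{jl}+E_{lj})/\sqrt2$, $i(E_{jl}-E_{lj})/\sqrt2$ of the Hermitian matrices, and let
\[
H=N^{-1/2}\sum_\alpha x_\alpha e_\alpha
\]
with independent real $x_\alpha$. The off-diagonal $x_\alpha$ share one law, with cumulants $\kappa_m$. The diagonal ones share a possibly different law, with cumulants $\kappa_m'$. Both laws are independent of $N$, are symmetric, have variance one, and satisfy for some $A\ge1$
\begin{equation}\label{hyp}
\av{e^{tx}}\le e^{At^2/2}\quad(t\in\mathbb R),\qquad
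\limsup_{|t|\to\infty}\big|\av{e^{itx}}\big|<1 .
\end{equation}
The second condition, due to Cram\'er, holds whenever there is a density. The GUE has $A=1$. Any symmetric law of variance one on $[-3,3]$ has $A\le1.8$, since $\av{x^{2m}}\le9^{m-1}\le1.8^m(2m-1)!!$.

\begin{theorem}
If $A<2$, let $\mu$ be any point of $(-2,2)$. If $A\ge2$, let $|\mu|\le\mu_0$, where $\mu_0>0$ depends only on the two laws. Fix $K\ge1$. As $N\to\infty$, uniformly in $1\le n\le KN^{1/3}$ and in points $z_1,\dots,z_n,w_1,\dots,w_n$ that lie within $K/N$ of $\mu$ and have imaginary parts at least $N^{-K}$,
\begin{multline}\label{main}
\frac{\av{\prod_{a=1}^n[Z(z_a)Z(w_a^*)]^{-1}}}{\av{\prod_{a=1}^nZ(z_a)^{-1}}\av{\prod_{a=1}^nZ(w_a^*)^{-1}}}\\
=\prod_{a,b=1}^n\frac{2\pi\rho(\mu)}{-i(z_a-w_b^*)}\;
\exp\left\{\frac{\kappa_4}{4}n^2+\mathsf c_3\frac{n^3}{N}+\mathsf c_4\frac{n^4}{N}+\mathsf c_6\frac{n^6}{N^2}+o(1)\right\},
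\end{multline}
where
\begin{gather*}
\mathsf c_3=-\frac1{4-\mu^2}+\kappa_4\frac{\mu^2(2\mu^2-7)}{4(4-\mu^2)}+\kappa_4^2\frac{3-2\mu^2}{8}-\kappa_6\frac{2-\mu^2}{16}+\kappa_4'\frac{\mu^2-1}{2},\\
\mathsf c_4=\kappa_4'\frac{2\mu^2-1}{12},\qquad
\mathsf c_6=\kappa_6'\frac{6\mu^4-9\mu^2+2}{720}.
\end{gather*}
\end{theorem}

For the GUE the exponent reduces to $-n^3/[N(4-\mu^2)]+o(1)$, so $n=o(N^{1/3})$ is exactly the range in which \eqref{fyo} holds uniformly. The three averages on the left of \eqref{main} are also evaluated separately, in \eqref{asym}.

Our starting point is the eigenvalue integral that Fyodorov derived from the Ingham--Siegel formula. It survives for non-Gaussian entries, at the price of an annealed spherical integral in the integrand. Such integrals were studied by Guionnet and Husson \cite{GH} in the large deviation theory of Wigner matrices. The idea of separating localized from delocalized coordinates is taken from that theory \cite{GH,AGH,CDG}, and sublinear ranks were considered in \cite{HK}. Those works concern real exponential tilts, at logarithmic accuracy. We need complex arguments, and a relative error $o(1)$ in a quantity whose logarithm has order $nN$.

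Section 2 derives the integral representation and states two estimates for the spherical integral. Section 3 deduces the Theorem, Section 4 extracts the thresholds, and Section 5 lists what remains open. The two estimates are proved in the appendices. Constants $c,C>0$ may depend on $K$, $\mu$ and the two laws, and $N$ is always large. We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_F$ for the Hilbert--Schmidt norm.

\section{Negative moments of the characteristic polynomial}

Consider $k=n_++n_-\le2KN^{1/3}$ points $z_a$ with $|z_a-\mu|\le K/N$ and $|\im z_a|\ge N^{-K}$. The first $n_+$ lie in the upper half-plane and the others in the lower one. We want to compute
\[
\mathcal K=\Big\langle\prod_{a=1}^kZ(z_a)^{-1}\Big\rangle .
\]
A \emph{frame} is an $N\times k$ matrix $U$ with $U^\dagger U=1$. Its rows are denoted by $U_j$, and $dU$ is the invariant probability measure. Put $\Delta(\tau)=\prod_{a<b}(\tau_b-\tau_a)$, and identify vectors with diagonal matrices.

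The Harish-Chandra--Itzykson--Zuber formula \cite{IZ} reads
\[
\int_{U(m)}e^{\Tr\lambda V\tau V^\dagger}dV=\Big(\prod_{j<m}j!\Big)\frac{\det(e^{\lambda_i\tau_j})}{\Delta(\lambda)\Delta(\tau)} .
\]
Take $m=N$, let $\lambda$ be the spectrum of $H$, and send $N-k$ of the $\tau$'s to zero:
\[
\Delta(\tau)\prod_a\tau_a^{N-k}\int e^{\Tr HU\tau U^\dagger}dU
=\Big(\prod_{j=N-k}^{N-1}j!\Big)\frac{\det[1,\lambda_i,\dots,\lambda_i^{N-k-1},e^{\tau_1\lambda_i},\dots,e^{\tau_k\lambda_i}]}{\Delta(\lambda)} .
\]
Multiply by $\prod_ae^{-z_a\tau_a}$ and integrate along $\tau_a=-iN\theta_a$. Here $\theta_a=q_a$ in the first group, $\theta_a=-q_a$ in the second, and $q_a$ runs from $0$ to $\infty$. The column $e^{\tau_a\lambda_i}$ becomes $(z_a-\lambda_i)^{-1}$. By the Cauchy--Vandermonde identity, the last quotient then equals $\Delta(-z)/\prod_aZ(z_a)$.

On the left we antisymmetrize $\prod_a e^{-z_a\tau_a}$ within each group, and apply the Harish-Chandra--Itzykson--Zuber formula with $m=n_\pm$. Coinciding $\lambda$'s or $z$'s are covered by continuity. Averaging over $H$, we obtain
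\begin{equation}\label{rep}
\mathcal K=C_N\int_{\mathbb R_+^k}dq\;\mathcal V(q)\,J(\theta)\prod_aq_a^{N-k}e^{iN\mu\theta_a}\int dU\prod_\alpha\phi_\alpha(t_\alpha).
\end{equation}
In this formula $\phi_\alpha(t)=\av{e^{itx_\alpha}}$ and $t_\alpha=\sqrt N\,\Tr e_\alpha U\theta U^\dagger$. With $q^\pm$ denoting the two groups of variables,
\begin{gather*}
\mathcal V(q)=\Delta^2(q^+)\Delta^2(q^-)\prod_{a,b}(q_a^++q_b^-),\qquad
J(\theta)=\int_{U(n_+)\times U(n_-)}e^{iN\Tr(z-\mu)V\theta V^\dagger}dV,\\
C_N=\frac{(-i)^{N(n_+-n_-)}N^{Nk-n_+n_-}}{\prod_{a\le n_+<b}[-i(z_a-z_b)]\ \prod_{j=N-k}^{N-1}j!\ \prod_{j=1}^{n_+}j!\ \prod_{j=1}^{n_-}j!}.
\end{gather*}
Write $p_m=\Tr\theta^m$. Since $\sum_\alpha t_\alpha^2=Np_2$, for the GUE the inner integral equals $e^{-Np_2/2}$, and \eqref{rep} is the representation of \cite{F}.

The integrand is entire in $\theta$. If $|\im\theta_a|\le1$ and $\re q_a\ge0$ for all $a$, then
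\begin{equation}\label{crude}
\prod_\alpha|\phi_\alpha(t_\alpha)|\le e^{ANk/2},\qquad
|J(\theta)|\le\exp\Big(Kk-N^{1-K}\sum_a|\re\theta_a|\Big).
\end{equation}
The first bound follows from \eqref{hyp}, and the second holds because $(|V_{ab}|^2)$ is doubly stochastic. Set $y=\mu/2$. By \eqref{crude} we may move each $\theta_a$ to the path that runs from $0$ to $iy$ and then horizontally to $iy\pm\infty$. We call the product of these paths $\mathcal C$.

Let $\cT$ be the set of frames such that
\[
\|U\mathbf v\|_6\le C_0N^{-1/3}\|\mathbf v\|_2\quad\text{for all }\mathbf v\in\mathbb C^k,
\]
where $C_0$ is fixed in Appendix A. We measure the localization of a frame by $r(U)=\min_{U_0\in\cT}\|U-U_0\|_F^2$.

\begin{proposition}\label{P1}
For every sufficiently small fixed $\varepsilon>0$, uniformly in $k\le2KN^{1/3}$ and in complex diagonal $\theta$ with $\|\theta\|\le6$,
\[
\int_{r(U)\le\varepsilon}dU\prod_\alpha\phi_\alpha(t_\alpha)=e^{-Np_2/2+P(\theta)}(1+o(1)),
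\]
where
\begin{equation}\label{P}
P(\theta)=\frac{\kappa_4}8(p_2^2+p_4)+\frac{(\kappa_4'-\kappa_4)p_1^2p_2}{4N}-\frac{\kappa_6p_2^3}{48N}+\frac{\kappa_4'p_1^4}{24N}-\frac{\kappa_6'p_1^6}{720N^2}.
\end{equation}
\end{proposition}

\begin{proposition}\label{P2}
Let $\mu$ be as in the Theorem and fix $\varepsilon\in(0,1)$. For $\theta\in\mathcal C$, let $\mathcal B_\theta=\{r(U)>\varepsilon\}$ if $\|\re\theta\|\le4$, and let $\mathcal B_\theta$ consist of all frames otherwise. Put
\[
\Omega(\theta)=\prod_a|\theta_a|\,e^{-\mu\im\theta_a+1/2+y^2}.
\]
Then, uniformly in $k\le2KN^{1/3}$ and $\|\theta\|\le N^{K+2}$,
\[
\Omega(\theta)^N\int_{\mathcal B_\theta}dU\prod_\alpha|\phi_\alpha(t_\alpha)|\le e^{-cN}.
\]
\end{proposition}

\section{Correlation functions of growing order}

We evaluate the integral in \eqref{rep}, leaving $C_N$ aside. Its main part will turn out to have modulus $\exp\{-Nk(\frac12+y^2)+O(k^2\log N)\}$. Since $k^2\log N=o(N)$, we may discard anything smaller than $\exp\{-Nk(\frac12+y^2)-cN\}$.

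By \eqref{crude}, the region $\|\theta\|>N^{K+2}$ contributes at most $e^{-cN^3}$. Next, let $I$ be the integral over $\mathcal B_\theta$ in Proposition \ref{P2}. Then
\[
\Omega^{N-k}I=(\Omega^NI)^{1-k/N}I^{k/N}\le e^{-cN}.
\]
All other factors, and the volume of the region $\|\theta\|\le N^{K+2}$, cost only $e^{O(k^2\log N)}$. Hence we may restrict to $r(U)\le\varepsilon$ and cut the paths off at $\re q_a=4$. The restricted integrand is still entire, and Proposition \ref{P1} applies on any deformation of the paths within $\|\theta\|\le6$.

The actions for the two groups are $S_\pm(q)=q^2/2\mp i\mu q-\log q$, with saddle points
\[
u_+=u=\tfrac12\big(i\mu+\sqrt{4-\mu^2}\big),\qquad u_-=u^* .
\]
Let $h(t)=t^2/2-\log t-1/2\ge0$. For $t\le1$ we have $h(t)\ge(1-t)^2$. Therefore, on $\mathcal C$,
\begin{equation}\label{vert}
(\im\theta_a-y)^2\le y^2\,h(\min(|\theta_a|,1)),
\end{equation}
the left side being zero on the horizontal part. Moreover
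\[
\re S_\pm(q_a)=\tfrac12+y^2+h(|q_a|)-(\im\theta_a-y)^2 .
\]
Thus $\re S_\pm$ has a unique minimum along the path, at $u_\pm$, and this minimum is non-degenerate.

Near $u_\pm$ we replace the path by the arc $q=Q_\pm(\eta)$, $-\delta\le\eta\le\delta$, defined by $S_\pm(q)=S_\pm(u_\pm)+\eta^2/2$. We join the arc to the old path through points where $\re S_\pm>\frac12+y^2$. Configurations with a variable off its arc lose a factor $e^{-cN}$ and can be discarded. Note that $Q_\pm'(0)=u_\pm D_\pm^{-1/2}$, where $D_\pm=1+u_\pm^2$.

On the arcs we integrate $J\,e^{\mathcal F}(1+o(1))$ against the GUE weights $\Delta^2(\eta^\pm)\exp\{-\frac N2\sum_a(\eta_a^\pm)^2\}$, whose total masses are
\[
\mathcal Z_{n_\pm}=(2\pi)^{n_\pm/2}N^{-n_\pm^2/2}\prod_{j=1}^{n_\pm}j!\,.
\]
Here
\[
\mathcal F=\sum_\pm\sum_{a,b}\log\frac{Q_\pm(\eta_a^\pm)-Q_\pm(\eta_b^\pm)}{\eta_a^\pm-\eta_b^\pm}+\sum_{a,b}\log(q_a^++q_b^-)-k\sum_a\log q_a+P(\theta),
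\]
and the terms $a=b$ of the first sum give the Jacobian.

Each term of $\mathcal F$ is a sum of a fixed analytic function over $m$-tuples of indices, with a coefficient $O(k^{2-m})$. For the terms of $P$ containing $N$, the coefficient is even $O(k^{1-m})$. Writing $T_j^\pm=\sum_a(\eta_a^\pm)^j$, we get
\[
\mathcal F=\mathcal F(0)+\sum_\pm\Big(F_1^\pm T_1^\pm+\tfrac12F_2^\pm T_2^\pm+O\big((T_1^\pm)^2\big)\Big)+O\Big(k\sum_a|\eta_a|^3\Big),\qquad F_j^\pm=O(k).
\]
Under the normalized weights, $T_1^\pm$ is a centred Gaussian of variance $n_\pm/N$, and $NT_2^\pm$ is a $\chi^2$ variable with $n_\pm^2$ degrees of freedom. Also $\av{\sum_a|\eta_a|^3}=O(k^{5/2}N^{-3/2})$. Hence the error terms and $k(T_2^\pm-n_\pm^2/N)$ tend to zero in probability, and all $|\eta_a|$ are below $\delta$ with probability tending to one.

Let $\theta^0$ be the value of $\theta$ at $\eta=0$. Then $J(\theta)/J(\theta^0)$ is the average over $V$ of $\exp\{iN\Tr(z-\mu)V(\theta-\theta^0)V^\dagger\}$. This exponent is bounded by $C\sum_a|\eta_a|\le C\sum_\pm(kT_2^\pm)^{1/2}$, which is bounded in probability. Its mean over $V$ is $O(\sum_\pm|T_1^\pm|+T_2^\pm)$. Its variance is $O(\sum_\pm T_2^\pm/n_\pm)$ by the Poincar\'e inequality of Appendix A, empty groups being omitted. So $J(\theta)/J(\theta^0)\to1$ in probability.

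Finally,
\[
\big|e^{\mathcal F-\mathcal F(0)}J(\theta)/J(\theta^0)\big|\le C\exp\Big\{Ck\sum_\pm\big(|T_1^\pm|+T_2^\pm\big)\Big\},
\]
and the right side has bounded second moment because $k^3=O(N)$. By uniform integrability we arrive at
\begin{equation}\label{asym}
\mathcal K=C_N(u+u^*)^{n_+n_-}J(\theta^0)e^{P(\theta^0)}
\prod_\pm\mathcal Z_{n_\pm}\big(u_\pm D_\pm^{-1/2}\big)^{n_\pm^2}u_\pm^{-kn_\pm}e^{-Nn_\pm S_\pm(u_\pm)+\Lambda_\pm}\,(1+o(1)),
\end{equation}
where $\Lambda_\pm=n_\pm[(F_1^\pm)^2+n_\pm F_2^\pm]/(2N)=O(1)$. This also confirms the size of the main part.

An error $O(1)$ in $F_j^\pm$ changes $\Lambda_\pm$ by $o(1)$, so only leading orders are needed. Write $D=D_+$, $q=u(1+v)$ and $\sigma=\eta/\sqrt D$. The relation $\eta^2/2=Dv^2/2-v^3/3+v^4/4+\dots$ gives
\[
\log\frac v\sigma=\frac{\sigma}{3D}+\Big(\frac2{9D^2}-\frac1{4D}\Big)\sigma^2+O(\sigma^3).
\]
Up to $O(1)$, the coefficients $F_1^+,F_2^+$ are the first two $\eta$-derivatives at zero of
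\[
2n_+\log\frac v\sigma+n_-\log\Big(1+\frac{u^2v}D\Big)-k\log(1+v)+\frac\varkappa2(1+v)^2,\qquad
\varkappa=\frac{\kappa_4}2(n_+u^4+n_-).
\]
Hence, up to $o(1)$,
\begin{multline*}
\Lambda_+=\frac{n_+}{2ND}\Big\{n_+^2\Big(2-\frac3D+\frac4{3D^2}\Big)+n_+n_-\Big(\frac4D-\frac3{D^2}\Big)+\frac{n_-^2}{D^2}\\
+\varkappa^2+\varkappa\Big(\frac{2(n_+-n_-)}D-n_+\Big)\Big\}.
\end{multline*}
To obtain $\Lambda_-$, exchange $n_+$ with $n_-$ and conjugate.

We now divide \eqref{asym} for $(n_+,n_-)=(n,n)$ by its values for $(n,0)$ and $(0,n)$. Since $|u|=1$ and $u+u^*=2\pi\rho(\mu)$, we get the double product in \eqref{main} and three more factors. The first comes from $C_N$:
\[
N^{-n^2}\prod_{j=N-n}^{N-1}\frac{j!}{(j-n)!}=\prod_{j=1}^n\prod_{l=0}^{n-1}\Big(1-\frac{j+l}N\Big)=e^{-n^3/N+o(1)} .
\]
The second comes from $\Lambda_\pm$. Using $1/D=\frac12(1-i\mu/\sqrt{4-\mu^2})$, we find that its logarithm is
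\begin{multline*}
\frac{n^3}N\re\Big\{\frac4{D^2}-\frac2{D^3}+\kappa_4^2\frac{2u^4+1}{4D}-\frac{\kappa_4}2\Big(\frac1D+\frac{2u^4}{D^2}\Big)\Big\}\\
=\frac{n^3}N\Big\{1-\frac1{4-\mu^2}+\kappa_4^2\frac{3-2\mu^2}8+\kappa_4\frac{3\mu^2-8}{4(4-\mu^2)}\Big\}.
\end{multline*}
The third comes from $P$. At the saddle $p_1=n_+u-n_-u^*$ and $p_2=n_+u^2+n_-u^{*2}$, while $p_4$ cancels in the ratio. Its logarithm is
\[
\frac{\kappa_4}4n^2+\Big\{(\kappa_4'-\kappa_4)\frac{\mu^2-1}2-\kappa_6\frac{2-\mu^2}{16}\Big\}\frac{n^3}N+\mathsf c_4\frac{n^4}N+\mathsf c_6\frac{n^6}{N^2}.
\]
Adding the three logarithms gives \eqref{main}. \qed

\section{Implications for the range of validity}

\begin{corollary}
Under the assumptions of the Theorem, take $z_a=\mu_1$ and $w_a=\mu_2$ for all $a$, and let $n_N\ge1$ be any sequence. Consider the assertion that \eqref{fyo}, with its right side multiplied by $e^{\kappa_4n^2/4}$, holds uniformly in $1\le n\le n_N$.
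\begin{itemize}
\item[(i)] If $\mathsf c_4\ne0$, it is true if and only if $n_N=o(N^{1/4})$.
\item[(ii)] If $\mathsf c_4=0$, it is true for $n_N=o(N^{1/3})$. Unless $\mathsf c_3=\mathsf c_6=0$, it is true only then.
\end{itemize}
In particular, for the GUE and every $\mu\in(-2,2)$, formula \eqref{fyo} holds uniformly in $n\le n_N$ if and only if $n_N=o(N^{1/3})$.
\end{corollary}

Sufficiency is immediate from \eqref{main}. For necessity, pass to a subsequence and take $n=\lfloor\delta N^{1/4}\rfloor$ or $n=\lfloor\delta N^{1/3}\rfloor$, with $\delta$ small enough that $n\le n_N$. The quotient of the two sides then tends to $\exp(\mathsf c_4\delta^4)$ or $\exp(\mathsf c_3\delta^3+\mathsf c_6\delta^6)$, and this differs from one for small $\delta>0$.

Thus the dependence on the spectral parameters in \eqref{fyo} is universal throughout $n=O(N^{1/3})$, whereas the constant in front is not. Case (i) shows that the $N$ diagonal entries can decide where the fixed-order formula first fails.

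\section{Conclusions and Perspectives}

For the GUE we have determined the range of orders in which Fyodorov's formula is valid, together with the crossover at its end. The same has been done for Wigner matrices satisfying \eqref{hyp}, in the whole bulk if $A<2$ and near the band centre otherwise.

One would like \eqref{main} for all symmetric sub-Gaussian laws in the whole bulk, and we have not proved this. The restriction on $A$ arises only in Appendix C, where localized frames are estimated in absolute value. Cram\'er's condition excludes lattice laws such as random signs. It is needed because we control large $\theta$ through the decay of $\phi_\alpha$. We know no counterexample when either assumption is dropped. Asymmetric laws, real symmetric matrices and the asymptotics for $n\gg N^{1/3}$ are also not covered.

\appendix
\section*{Appendices}

\section{Estimates for frames and characteristic functions}

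The unitary group $U(N)$, with the Hilbert--Schmidt metric, satisfies a logarithmic Sobolev inequality with constant $C/N$ \cite[Chapter 5]{Me}. We use two standard consequences. The first is the Poincar\'e inequality $\operatorname{Var}f\le CN^{-1}\av{\|\nabla f\|_F^2}$. The second is that every set $\mathcal S$ of frames of measure at least $1/4$ satisfies
\begin{equation}\label{conc}
\int\exp\{cN\operatorname{dist}_F(U,\mathcal S)^2\}\,dU\le C .
\end{equation}

Let $G$ be a standard complex Gaussian $N'\times k$ matrix, with $N/2\le N'\le N$. Chevet's inequality \cite[Section 8.7]{Ve} bounds its expected $\ell^2\to\ell^6$ norm by $C(N^{1/6}+\sqrt k)\le CN^{1/6}$. Its least singular value exceeds $\sqrt N/2$ with probability tending to one. The matrix $G(G^\dagger G)^{-1/2}$ is a uniform frame. So we can fix $C_0$ such that $\cT$ contains at least half of the frames supported on any given set of $N'$ rows.

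For $U_0\in\cT$, any $k\times k$ matrix $\Theta$ and any $N\times k$ matrix $W$, the definition of $\cT$ and H\"older's inequality give
\begin{equation}\label{norms}
|U_{0,j}|\le C_0N^{-1/3},\qquad
\sum_{j,l}\big|\sqrt N(U_0\Theta W^\dagger)_{jl}\big|^p\le CN\|\Theta\|^p\sum_l|W_l|^p\quad(p=4,6).
\end{equation}

Now let $\phi$ be either characteristic function. Put $A'=2$ if $A<2$, and $A'=A+1$ otherwise. For real $X,Y,X'$ with $|X'|\le|X|$, we claim that
\begin{align}
\log|\phi(X+iY)|&\le\tfrac12A'Y^2-c\min(X^2,1),\label{phi1}\\
\log|\phi(X+iY)|&\le\tfrac12(Y^2-X'^2)+C(X'^4+Y^4).\label{phi2}
\end{align}
In a small square $|X|,|Y|\le x_0$, both follow from the expansion $\log|\phi|=\frac12(Y^2-X^2)+O(X^4+Y^4)$. For $|X|\ge x_0$, Cram\'er's condition gives $|\phi(X)|\le1-c$. This persists for $|Y|\le y_0$, with some $y_0\le x_0$, because $|\phi(X+iY)-\phi(X)|\le C|Y|$ for $|Y|\le1$. For $|Y|\ge y_0$ we use $|\phi|\le e^{AY^2/2}$ and $A'>A$. This proves \eqref{phi1}. Outside the square, \eqref{phi1} implies \eqref{phi2} for large $C$, since $-X'^2/2+CX'^4\ge-1/(16C)$.

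Finally let $f(t)=\phi(t)e^{t^2/2}$. Near zero, $\log f(t)=\kappa_4t^4/24-\kappa_6t^6/720+O(|t|^8)$, with $\kappa_m'$ in place of $\kappa_m$ on the diagonal. Everywhere, $|f(t)|\le e^{C|t|^2}$. Treating small and large $d$ separately, we get for small complex $t$ and all complex $d$
\begin{equation}\label{phi3}
|f(t+d)|\le|f(t)|\exp\big\{C|t|^3|d|+C\min(|d|^2,|d|^4)\big\}.
\end{equation}

\section{Delocalized frames: proof of Proposition \ref{P1}}

Put $\mathcal G(U)=\prod_\alpha f_\alpha(t_\alpha)$. We show that $\mathcal Ge^{-P}\to1$ in probability, and that $\mathcal Ge^{-P}$ is bounded in $L^2$ on $\{r\le\varepsilon\}$. By \eqref{conc} this set has measure $1-o(1)$, so the proposition follows.

\paragraph{Means.}
Let $\Sigma_m$ and $\Sigma_m'$ be the sums of $t_\alpha^m$ over off-diagonal and diagonal $\alpha$, respectively. We claim that, up to errors tending to zero in probability,
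\begin{equation}\label{sums}
\Sigma_4=3(p_2^2+p_4)-\frac{6p_1^2p_2}N,\quad
\Sigma_6=\frac{15p_2^3}N,\quad
\Sigma_4'=\frac{p_1^4+6p_1^2p_2}N,\quad
\Sigma_6'=\frac{p_1^6}{N^2},
\end{equation}
and that $\sum_\alpha|t_\alpha|^8\to0$. By the expansion of $\log f$, this gives $\mathcal Ge^{-P}\to1$. Both sides of each formula in \eqref{sums} are polynomials in $\theta$ of degree at most six. Interpolating at $\re\theta+j\im\theta$, $j=0,\dots,6$, we may therefore assume that $\theta$ is real and bounded.

Let $X=\sqrt NU\theta U^\dagger$. The numbers $|U_{1a}|^2$ are $k$ coordinates of a uniform point of the simplex with $N$ vertices. The $2(N-1)$ off-diagonal coordinates $t_\alpha$ of the first row form a rotation invariant vector of squared length $2\varrho$, where $\varrho=(X^2)_{11}-X_{11}^2$. The same reasoning applies to $\theta^2$. Consequently, with $O(\cdot)$ understood in every fixed $L^p$,
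\begin{equation}\label{sizes}
X_{12}=O(\sqrt{k/N}),\quad X_{11}=O(k/\sqrt N),\quad (X^2)_{11}=p_2+O(\sqrt k),\quad (X^2)_{12}=O(\sqrt k).
\end{equation}
In particular $\av{\sum|t_\alpha|^8}=O(k^4/N^2+k^8/N^3)=o(1)$.

The moments of the uniform measure on a sphere give $\av{\Sigma_4}=3\av{\varrho^2}$ and $\av{\Sigma_6}=15\av{\varrho^3}/(N+1)$. The moments on the simplex are
\[
\Big\langle\prod_{i=1}^m\sum_a\theta_a^{d_i}|U_{1a}|^2\Big\rangle=\frac1{N(N+1)\cdots(N+m-1)}\sum_{\pi\in S_m}\ \prod_{\text{cycles }\mathfrak c\text{ of }\pi}p_{\sum_{i\in\mathfrak c}d_i}.
\]
For instance, $\av{\varrho^2}=p_2^2+p_4-2p_1^2p_2/N+O(k^2/N+k^4/N^2)$. Since $k^3=O(N)$, these formulas prove \eqref{sums} for the means.

\paragraph{Variances.}
For a function $\Sigma$ of $X$, the Poincar\'e inequality reads
\[
\operatorname{Var}\Sigma\le CN^{-1}\av{\|[X,\nabla\Sigma]\|_F^2}.
\]
For $\Sigma_6$ and $\Sigma_6'$ we use $\|X\|^2\le CN$, which gives the bound $C\av{\sum t_\alpha^{10}}=o(1)$. For $\Sigma_4'$ the commutator has entries $4X_{jl}(X_{ll}^3-X_{jj}^3)=O(k^{7/2}N^{-2})$, so the variance is $O(k^7/N^3)=o(1)$.

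For $\Sigma_4$ a cancellation is needed. Its gradient is $4F$, where $F_{jj}=0$ and $F_{jl}=F(X_{jl})$, with $F(\zeta)=2(\re\zeta)^3+2i(\im\zeta)^3$. The diagonal entries of $[X,F]$ are $O(k^2/N)$. Let $\mathbf a=(X_{1l})_{l\ge3}$ and $\mathbf b=(X_{2l})_{l\ge3}$, and put $F^\circ(\zeta)=F(\zeta)-3p_2\zeta/N$, acting entrywise. With $(\cdot,\cdot)$ the scalar product of $\mathbb C^{N-2}$,
\[
[X,F]_{12}=(\mathbf a,F^\circ(\mathbf b))-(F^\circ(\mathbf a),\mathbf b)+(X_{11}-X_{22})F_{12}.
\]
The last term is $O(k^{5/2}N^{-2})$.

The pair $(\mathbf a,\mathbf b)$ is invariant under $U(N-2)$. Given $\mathbf b$, the part of $\mathbf a$ orthogonal to $\mathbf b$ thus has a uniform direction. It contributes $O(|\mathbf a||F^\circ(\mathbf b)|N^{-1/2})=O(k^2N^{-3/2})$ to the first term. The direction of $\mathbf b$ is uniform as well, so $(\mathbf b,F(\mathbf b))=|\mathbf b|^4(3/N+O(N^{-3/2}))$. By \eqref{sizes}, the part of $\mathbf a$ parallel to $\mathbf b$ contributes
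\[
(\mathbf a,\mathbf b)\Big\{\frac{3(|\mathbf b|^2-p_2)}N+O(kN^{-3/2})\Big\}=O(k/N).
\]
The second term is treated in the same way. Hence $[X,F]_{12}=O(k/N)$ and $\operatorname{Var}\Sigma_4=O(k^2/N)$. This proves \eqref{sums}.

\paragraph{Uniform integrability.}
Return to complex $\theta$. For $U_0\in\cT$, the bounds \eqref{norms} give
\[
\max_\alpha|t_\alpha|\le CN^{-1/6},\qquad\sum_\alpha|t_\alpha|^6\le C,\qquad\sum_\alpha|t_\alpha|^4\le CN^{2/3}.
\]
Let $U=U_0+W$ be a frame with $\|W\|_F^2=\ell\le1$. The increment of $X$ is
\[
\sqrt N(W\theta U_0^\dagger+U_0\theta W^\dagger)+\sqrt NW\theta W^\dagger ,
\]
and its squared norm is at most $CN\ell$. By \eqref{norms}, the fourth powers of the entries of the first part sum to at most $CN\ell^2$. The squares of the entries of the second part also sum to at most $CN\ell^2$. So \eqref{phi3} and the Cauchy--Schwarz inequality yield
\begin{equation}\label{lip}
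|\mathcal G(U)|\le|\mathcal G(U_0)|\exp\{C\sqrt{N\ell}+CN\ell^2\}.
\end{equation}

The set $\cT_\theta=\{U_0\in\cT:|\mathcal G(U_0)e^{-P}|\le2\}$ has measure at least $1/4$. Let $r_\theta$ be the squared distance to it. Where $r_\theta\le\varepsilon$, \eqref{lip} gives
\[
|\mathcal Ge^{-P}|\le2\exp\{C\sqrt{Nr_\theta}+C\varepsilon Nr_\theta\},
\]
which is bounded in $L^2$ for small $\varepsilon$ by \eqref{conc}. Where $r\le\varepsilon<r_\theta$, we apply \eqref{lip} at the nearest point of $\cT$ and get $|\mathcal Ge^{-P}|\le\exp\{CN^{2/3}+CN\varepsilon^2\}$. This set has measure at most $Ce^{-cN\varepsilon}$, so its contribution vanishes for small $\varepsilon$. \qed

\section{Localized frames: proof of Proposition \ref{P2}}

Write $\theta=\xi+i\gamma$ with $\xi,\gamma$ real. Let $t_\alpha=X_\alpha+iY_\alpha$ be the corresponding coordinates of $X=\sqrt NU\xi U^\dagger$ and $Y=\sqrt NU\gamma U^\dagger$. Put $T=N^{0.34}$.

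\paragraph{Removing heavy rows.}
We use a greedy outlier removal, in the spirit of \cite{DV}. For a set $B$ of $b$ rows, let
\[
s=\sum_{j\notin B}U_j^\dagger U_j,\qquad\cL=-\log\det s,\qquad M=\Tr(1-s).
\]
Start from $B=\emptyset$. As long as $\cL\le k\log^2N$ and some $j\notin B$ has $U_js^{-1}U_j^\dagger>T/N$, add the first such $j$ to $B$. Each step multiplies $\det s$ by $1-U_js^{-1}U_j^\dagger<e^{-T/N}$. At the end, therefore,
\begin{equation}\label{b}
b\le N\cL/T,\qquad b\le1+Nk\log^2N/T\le N^{0.995}.
\end{equation}

For fixed non-empty $B$, $\det s$ is a product of independent Beta$(N-b-a+1,b)$ variables, $a=1,\dots,k$. Their negative moments give
\begin{equation}\label{beta}
\int e^{(N-b-k)\cL}\,dU\le N^{bk},
\end{equation}
which is also true for $b=0$. Hence the procedure ends with $\cL>k\log^2N$ only on a set of measure at most $e^{-Nk\log^2N/2}$. This set is negligible, since $\Omega^N\prod|\phi_\alpha|\le e^{CNk\log N}$.

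In the remaining case the frame $\tilde U=U_{B^c}s^{-1/2}$, formed from the other rows, satisfies
\begin{equation}\label{light}
|\tilde U_j|^2\le T/N\quad\text{for all }j\notin B.
\end{equation}
We sum over fixed sets $B$, and retain from the procedure only the conditions \eqref{b} and \eqref{light}. Given the rows $U_B$, the frame $\tilde U$ is uniformly distributed.

Let $\tilde r$ be the squared distance from $\tilde U$ to the frames of $\cT$ supported on $B^c$. Put $\tilde\theta=s^{1/2}\theta s^{1/2}=\tilde\xi+i\tilde\gamma$, with Hermitian $\tilde\xi,\tilde\gamma$. Denote the eigenvalues of $\tilde\xi$ by $\tilde\xi_a$ and the singular values of $\tilde\theta$ by $\sigma_a$. Set
\[
\cH=\sum_ah(\min(\sigma_a,1)),\qquad\chi=\mathbf 1\{\|\tilde\xi\|\ge2\},\qquad
g(x)=\begin{cases}x/2,&0\le x\le1,\\ (1+\log x)/2,&x\ge1.\end{cases}
\]
Extend $\tilde U$ by zero rows. Then $\|U-\tilde U\|_F^2\le2M$, so $r(U)\le4M+2\tilde r$. If $\|\xi\|>4$ and $M<1/2$, then $\chi=1$. Consequently
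\begin{equation}\label{bad}
M+\tilde r+\chi\ge\varepsilon/4\quad\text{on }\mathcal B_\theta .
\end{equation}

\paragraph{The light block.}
Call $\alpha$ \emph{inner} if both of its matrix indices lie in $B^c$. On this block $X=\sqrt N\tilde U\tilde\xi\tilde U^\dagger$ and $Y=\sqrt N\tilde U\tilde\gamma\tilde U^\dagger$. We show that \eqref{light} implies
\begin{equation}\label{inner}
\frac1N\sum_{\alpha\text{ inner}}\log|\phi_\alpha(t_\alpha)|\le\frac12\Tr\tilde\gamma^2-\sum_ag(\tilde\xi_a^2)-\frac\chi2+o(1)(1+\tilde r).
\end{equation}

Write $\tilde U=U_0+W$ with $U_0\in\cT$ supported on $B^c$ and $\|W\|_F^2=\tilde r$. Then $\|W\|\le2$ and $|W_j|^2\le4T/N$. Expanding and using \eqref{norms}, we obtain for $\|\Theta\|\le N^{0.01}$
\begin{equation}\label{four}
\sum_{j,l}\big|\sqrt N(\tilde U\Theta\tilde U^\dagger)_{jl}\big|^4\le C\|\Theta\|^4(N^{2/3}+T\tilde r+T^2\tilde r)\le CN^{0.72}(1+\tilde r).
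\end{equation}
This controls $\sum Y_\alpha^4$ in all cases. If $\|\tilde\xi\|\le N^{0.01}$, it also controls $\sum X_\alpha^4$. Then \eqref{inner} follows from \eqref{phi2} with $X'=X$, because $x/2-g(x)$ is non-negative and exceeds $1/2$ for $x\ge4$.

Suppose instead that $|\tilde\xi_1|>N^{0.01}$, and work in an eigenbasis of $\tilde\xi$. Let $\omega_1=N^{0.02}$, and $\omega_a=2g(\tilde\xi_a^2)\le C\log N$ for $a\ge2$. Then $\omega_a\le\tilde\xi_a^2$ for all $a$. So we can shrink row $j$ of the block $X$, by a scalar factor, to a row $X_j'$ of squared length
\[
\nu_j=N\sum_a\omega_a|\tilde U_{ja}|^2 .
\]
This row is a linear combination of the rows of $\tilde U^\dagger$, so \eqref{light} gives $|X_{jl}'|^2\le\nu_jT/N$. Using \eqref{light} once more,
\[
\sum_{j,l}|X_{jl}'|^4\le\frac TN\sum_j\nu_j^2\le CT^2(\omega_1^2+k\log^2N)=o(N^{1.02}).
\]
For the coordinates belonging to $(j,l)$, apply \eqref{phi2} with the scale factor of row $j$ and with that of row $l$, and average the two bounds. The quadratic terms in $X'$ sum to $-\frac N2\sum_a\omega_a$. The term $-\frac12N\omega_1=-\frac12N^{1.02}$ absorbs the quartic error, as well as $Ng(\tilde\xi_1^2)+N/2$. This proves \eqref{inner}.

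\paragraph{The remaining entries.}
The sum of $Y_\alpha^2$ over the other $\alpha$ equals $N(\Tr\gamma^2-\Tr\tilde\gamma^2)$. It is at most twice the squared norm of the rows of $Y$ in $B$, hence at most $2Ny^2M$. We bound these factors by \eqref{phi1}, and keep the decay only in
\[
\Xi=\sum_{\alpha\in B\times B^c}\min(X_\alpha^2,1).
\]

Next, $\log|\det\theta|=\cL+\log|\det\tilde\theta|$, and
\[
\log|\det\tilde\theta|+\frac k2+\cH=\Tr g(\tilde\theta^\dagger\tilde\theta)\le\sum_ag(\tilde\xi_a^2)+\frac12\Tr\tilde\gamma^2 .
\]
Indeed, $g$ is concave with $g'\le1/2$, and in an eigenbasis of $\tilde\xi$ the diagonal entries of $\tilde\theta^\dagger\tilde\theta$ are $\tilde\xi_a^2+(\tilde\gamma^2)_{aa}$. The ordered singular values of $\tilde\theta$ do not exceed those of $\theta$. So \eqref{vert} gives $\Tr(\gamma-y)^2\le y^2\cH$. Combining these facts with \eqref{inner} and the definition of $\Omega$, we find
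\begin{equation}\label{point}
\frac1N\log\Big(\Omega^N\prod_\alpha|\phi_\alpha|\Big)\le\cL-(1-y^2)\cH+(A'-2)y^2M-\frac\chi2-\frac{c\,\Xi}N+o(1)(1+\tilde r).
\end{equation}
We may assume that the constant $c$ here, taken from \eqref{phi1}, is at most $1/2$.

\paragraph{Decay from the mixed block.}
Let $\delta_0=(1-|y|)/2$. We claim that
\begin{equation}\label{mixed}
\int e^{-2c\,\Xi}\,d\tilde U\le\exp\{-2c_1N(\delta_0^2M-\cH)_++o(N)\},
\end{equation}
where $c_1>0$ depends only on the two laws. The $B\times B^c$ block of $X$ is $\sqrt NR\tilde U^\dagger$, with $R=U_B\xi s^{1/2}$.

Realize $\tilde U$ as $G(G^\dagger G)^{-1/2}$, with $G$ a standard Gaussian $(N-b)\times k$ matrix. The event $\|(G^\dagger G)^{1/2}-\sqrt{N-b}\|\le N^{-K-6}$ is independent of $\tilde U$. By the Wishart density and Stirling's formula, it has probability at least $e^{-Ck^2\log N}$. On this event $\Xi$ is at least the same sum formed from $RG^\dagger$, minus $o(1)$. At the cost of a factor $e^{o(N)}$, we may thus use $RG^\dagger$, whose $N-b$ columns are independent.

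The $2b$ real coordinates of one column form a Gaussian vector. The non-zero eigenvalues of its covariance $\mathcal A$ are those of $R^\dagger R$, each taken twice. With $p=c/2$ we have $e^{-2c\min(t^2,1)}\le1-p+p\cos t$. The right side is the characteristic function of a variable equal to $\pm1$ with probability $p/2$ each, and to zero otherwise. Let $\boldsymbol\zeta$ be a vector of independent copies of that variable, and let $\mathcal A'=\min(\mathcal A,1)$ in the sense of functional calculus. For small $\lambda>0$, one column contributes at most
\[
\av{e^{-\boldsymbol\zeta^T\mathcal A\boldsymbol\zeta/2}}\le\av{e^{-\lambda\boldsymbol\zeta^T\mathcal A'\boldsymbol\zeta}}\le\exp\{-\lambda p\Tr\mathcal A'+C\lambda^2\Tr\mathcal A'^2\}\le e^{-\lambda p\Tr\mathcal A'/2}.
\]
The middle inequality is the exponential moment form of the Hanson--Wright inequality \cite{RV}.

It remains to bound $\Tr\mathcal A'$ from below. We have $R^\dagger R=\tilde\xi(s^{-1}-1)\tilde\xi\ge\tilde\xi(1-s)\tilde\xi$, and the last matrix has the same eigenvalues as $(1-s)^{1/2}\tilde\xi^2(1-s)^{1/2}$. Let $j$ be the number of $a$ with $|\tilde\xi_a|<\delta_0$. Then
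\[
\Tr\min(R^\dagger R,1)\ge\delta_0^2(M-j).
\]
Since $\|\tilde\gamma\|\le|y|$, at least $j$ singular values of $\tilde\theta$ are at most $1-\delta_0$. Hence $\cH\ge j\delta_0^2$, and \eqref{mixed} follows.

\paragraph{Summation.}
Decrease $c_1$, if necessary, so that $c_1\le(1-y^2)/2$. We require
\[
(A'-2)y^2\le c_1\delta_0^2/2 .
\]
If $A<2$, then $A'=2$ and this holds for every $\mu\in(-2,2)$. Otherwise it holds for $|\mu|\le\mu_0$, with $\mu_0>0$ depending only on the laws.

By \eqref{bad}, the indicator of $\mathcal B_\theta$ is at most $\exp\{c_2N(M+\tilde r+\chi-\varepsilon/4)\}$. Take $c_2>0$ small, insert \eqref{point}, and integrate over $\tilde U$. The Cauchy--Schwarz inequality, with \eqref{conc} for $\tilde r$ and \eqref{mixed} for $\Xi$, gives
\begin{equation}\label{last}
\Omega^N\int\mathbf 1_{\mathcal B_\theta}\mathbf 1_{\eqref{light}}\prod_\alpha|\phi_\alpha|\,d\tilde U\le\exp\{N\cL-c_3N(\cH+M+\varepsilon)\}.
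\end{equation}

We also have $\cL\le C(\cH+M)\log N$. To see this, let $s_a$ be the $a$-th smallest eigenvalue of $s$. If $s_a\ge N^{-4(K+2)}$, then $-\log s_a\le C(1-s_a)\log N$. Otherwise the $a$-th smallest singular value of $\tilde\theta$ is at most $\|\theta\|s_a^{1/2}\le s_a^{1/4}$, and it contributes at least $-\frac18\log s_a$ to $\cH$.

By \eqref{b}, both $(b+k)\cL$ and $b(k+2)\log N$ are $o(N/\log N)\,\cL$. The right side of \eqref{last} is therefore at most
\[
e^{-c_3\varepsilon N}N^{-b(k+2)}e^{(N-b-k)\cL}.
\]
Integrate over $U_B$ using \eqref{beta}, and sum over the at most $N^b$ sets of each size $b$. The total is at most $2e^{-c_3\varepsilon N}$. \qed

\end{document}
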